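\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of mass concentration in 1d]
{\bf An elementary proof of mass concentration for the quintic nonlinear Schr\"odinger equation in 1d}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study solutions of the focusing quintic nonlinear Schr\"odinger equation (NLS) on $\R$ that blow up in finite time. Tzirakis proved that for data in $H^{s}$, $10/11<s<1$, such solutions concentrate at least the mass of the ground state. We give a short proof of this theorem, with a narrower window of concentration. The energy of the mollified solution is controlled by Taylor's formula at each fixed time, and concentration follows by averaging the sharp Gagliardo--Nirenberg inequality over the translates of a cutoff. No dispersive estimate and no compactness argument is used.
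\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing quintic NLS on the line,
\begin{equation}\label{nls}
\begin{split}
&iu_{t}+u_{xx}+|u|^{4}u=0,\\
&u(x,0)=u_{0}(x)\in H^{s}(\R).
\end{split}
\end{equation}
The equation and the $L^{2}$ norm are both invariant under the scaling $u\mapsto\lambda^{1/2}u(\lambda x,\lambda^{2}t)$. We take two classical facts for granted.

The first is the local theory for $s>1/2$, where $H^{s}$ is an algebra; see \cite{caz}. There is a unique maximal solution $u\in C([0,T^{\star});H^{s})$, it satisfies $\|u(t)\|_{2}=\|u_{0}\|_{2}$, and if $T^{\star}<\infty$ then $\|u(t)\|_{H^{s}}\to\infty$ as $t\uparrow T^{\star}$. Here and below $\|\cdot\|_{p}$ is the norm of $L^{p}(\R)$.

The second is the sharp Gagliardo--Nirenberg inequality, \cite{we},
\begin{equation}\label{gn}
\|f\|_{6}^{6}\leq \frac{3}{\|Q\|_{2}^{4}}\,\|f\|_{2}^{4}\,\|f'\|_{2}^{2},\qquad f\in H^{1}(\R),
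\end{equation}
where the ground state $Q(x)=3^{1/4}(\cosh 2x)^{-1/2}$ solves $Q''-Q+Q^{5}=0$.

An $H^{1}$ solution with $T^{\star}<\infty$ concentrates a mass of at least $\|Q\|_{2}^{2}$ in a shrinking window. This was proved by Merle and Tsutsumi, \cite{mt}, for radial solutions in higher dimensions, and by Nawa, \cite{na}, in general. The proofs combine \eqref{gn} with the conservation of the energy
$$E(u)=\frac12\|u_{x}\|_{2}^{2}-\frac16\|u\|_{6}^{6}.$$
For $s<1$ the energy may be infinite. Colliander, Raynor, Sulem and Wright, \cite{crsw}, overcame this for radial data in 2d by means of the $I$-method of \cite{ckstt}. Tzirakis, \cite{tz}, then treated \eqref{nls} for all data in $H^{s}$, $s>10/11$. We give a new proof of his main result, \cite[Theorem 3]{tz}, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\frac{10}{11}<s<1$, let $u_{0}\in H^{s}(\R)$, and assume that the maximal solution $u$ of \eqref{nls} has $T^{\star}<\infty$. Let $\gamma$ be any positive function with $\gamma(\tau)\to\infty$ as $\tau\downarrow0$. Then there is a real function $z(t)$ such that
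$$\limsup_{t\uparrow T^{\star}}\int_{|x-z(t)|<(T^{\star}-t)^{1/2}\gamma(T^{\star}-t)}|u(x,t)|^{2}\,dx\ \geq\ \|Q\|_{2}^{2}.$$
In particular the same holds for the radius $(T^{\star}-t)^{s/2}\gamma(T^{\star}-t)$ of \cite{tz}, which is larger when $T^{\star}-t<1$.
\end{theorem}

\noindent{\bf Remark 1.} The proof in \cite{tz} uses a local theory in $X^{s,b}$ spaces, linear and bilinear Strichartz estimates, a frequency analysis of a $6$-linear and a $10$-linear form, and the concentration compactness method of Lions, \cite{li}. Hmidi and Keraani, \cite{hk1,hk2}, streamlined the compactness step of such arguments with a profile decomposition in $H^{1}$. In dimensions $d\geq3$, Visan and Zhang, \cite{vz}, replaced the multilinear analysis by commutator bounds that rest on Strichartz estimates, the Coifman--Meyer theorem and fractional chain rules. See also \cite{kv} for an approach to rough blow-up through nonlinear smoothing.

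Ground state mass concentration is now known for all $L^{2}$ data, by combining the arguments of \cite{ke,ktv} with Dodson's scattering theorem, \cite{do}. Kwak and Kwon, \cite{kk}, have even obtained windows of size $o((T^{\star}-t)^{1/2})$. These results contain Theorem \ref{main}, but they lie much deeper. Our contribution is the proof, not the statement.

\medskip
\noindent{\bf Remark 2.} We keep the plan of \cite{crsw,tz}: at times when a norm of $u$ reaches a new maximum, a smoothed version of $u$ has energy much smaller than its kinetic energy, and this forces concentration. Three things make the plan easy to carry out.

\smallskip
i) We smooth with an ordinary nonnegative mollifier, and bound the time derivative of the energy at each fixed time. This is the argument of Constantin, E and Titi, \cite{cet}, for Onsager's conjecture. Its extension to general nonlinearities by Taylor's formula, which we reproduce in Lemma \ref{comm}, is taken from \cite{fgsw,gms}. The point here is that this crude bound already covers the whole range $s>10/11$.

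\smallskip
ii) We measure the solution by $\sup_{h>0}h^{-s}\|u(\cdot+h)-u\|_{2}$ instead of the $H^{s}$ norm. A length $h$ that nearly attains the supremum tells us at which scale to mollify, and the triangle inequality then bounds the kinetic energy from below.

\smallskip
iii) Compactness is replaced by one inequality, Lemma \ref{local}. It is a version, with the sharp constant, of a classical inequality of Lions (see \cite{li} and \cite[Lemma 5]{tz}). It is proved by averaging over the translates of a cutoff. This is the familiar IMS localization, and a similar use of \eqref{gn} with cutoffs occurs in \cite{do}.

\medskip
We close the introduction with some notation. We put $F(z)=|z|^{4}z$ and $\delta_{h}f(x)=f(x+h)-f(x)$. We fix $\phi\in C_{0}^{\infty}(-1,1)$ with $\phi\geq0$ and $\int\phi=1$, and for $\eps>0$ we write
$$f_{\eps}(x)=\int\phi(y)f(x-\eps y)\,dy.$$
Finally, $A\lesssim B$ means $A\leq CB$, where $C>0$ depends only on $s$, $\phi$, $T^{\star}$ and $\|u_{0}\|_{H^{s}}$.

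\section{Linear and Commutator Estimates}

In this section $1/2<s<1$, and time plays no role. By Plancherel's theorem,
\begin{equation}\label{planch}
\|\delta_{h}f\|_{2}\leq2|h|^{s}\|f\|_{\dot H^{s}},\qquad
\int_{0}^{\infty}\|\delta_{h}f\|_{2}^{2}\,\frac{dh}{h^{1+2s}}=c_{s}\|f\|_{\dot H^{s}}^{2},
\end{equation}
with $0<c_{s}<\infty$. Hence the Besov seminorm
$$[f]=\sup_{h>0}h^{-s}\|\delta_{h}f\|_{2}=\sup_{h\neq0}|h|^{-s}\|\delta_{h}f\|_{2}$$
is finite and continuous on $H^{s}$. Since $\int\phi=1$ and $\int\phi^{(k)}=0$ for $k\geq1$, we have
$$f_{\eps}-f=\int\phi(y)\,\delta_{-\eps y}f\,dy,\qquad
\partial_{x}^{k}f_{\eps}=\eps^{-k}\int\phi^{(k)}(y)\,\delta_{-\eps y}f\,dy,$$
and Minkowski's inequality gives
\begin{equation}\label{moll}
\|f_{\eps}-f\|_{2}\leq\eps^{s}[f],\qquad
\|\partial_{x}^{k}f_{\eps}\|_{2}\lesssim\eps^{s-k}[f]\quad(k=1,2).
\end{equation}

In the two lemmas below, $f\in H^{s}$ and $\lambda>0$ are such that
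\begin{equation}\label{hyp}
\|f\|_{2}\leq\|u_{0}\|_{2},\qquad [f]\leq\lambda^{s}.
\end{equation}
The first is a standard form of the Sobolev embedding, whose proof we include for completeness.

\begin{lemma}\label{sob}
If \eqref{hyp} holds, then $\|f\|_{\infty}\lesssim\lambda^{1/2}$ and $\|\delta_{h}f\|_{\infty}\lesssim\lambda^{s}|h|^{s-1/2}$.
\end{lemma}

\begin{proof}
For $g\in H^{s}$ and $r>0$ let $A_{r}g(x)=\frac1r\int_{0}^{r}g(x+y)\,dy$. Then $\|A_{r}g\|_{\infty}\leq r^{-1/2}\|g\|_{2}$ and $A_{2r}g-A_{r}g=\frac12A_{r}\delta_{r}g$, so that
$$\|A_{2r}g-A_{r}g\|_{\infty}\leq r^{s-1/2}[g].$$
Since $g$ is continuous, $A_{r}g\to g$ pointwise as $r\to0$. Summing over the scales $r/2,r/4,\dots$ we get
$$\|g\|_{\infty}\lesssim r^{-1/2}\|g\|_{2}+r^{s-1/2}[g].$$
For the first bound take $g=f$ and $r=1/\lambda$. For the second take $g=\delta_{h}f$ and $r=|h|$, and note that $[\delta_{h}f]\leq2[f]$.
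\end{proof}

The second lemma shows that mollification almost commutes with the nonlinearity.

\begin{lemma}\label{comm}
If \eqref{hyp} holds, then for every $\eps>0$
$$\|F(f)_{\eps}-F(f_{\eps})\|_{2}\lesssim\lambda^{2}(\lambda\eps)^{2s-1/2}.$$
\end{lemma}

\begin{proof}
Fix $x$, and put $b(y)=f(x-\eps y)$ and $a=f_{\eps}(x)=\int\phi\,b\,dy$. Both lie in the disc of radius $\|f\|_{\infty}$. Regarding $F$ as a polynomial map of $\R^{2}$, we have by Taylor's formula
$$|F(b)-F(a)-DF(a)(b-a)|\lesssim\|f\|_{\infty}^{3}|b-a|^{2}.$$
The linear term has mean zero with respect to $\phi(y)\,dy$. Therefore
$$|F(f)_{\eps}(x)-F(f_{\eps}(x))|\lesssim\|f\|_{\infty}^{3}\int\phi\,|b-a|^{2}\,dy
\leq\|f\|_{\infty}^{3}\int\phi(y)\,|\delta_{-\eps y}f(x)|^{2}\,dy.$$
In the last step we replaced $a$ by $f(x)$, which is allowed because $c=a$ minimizes $\int\phi\,|b-c|^{2}\,dy$. Taking the $L^{2}$ norm in $x$ and using Lemma \ref{sob},
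\begin{align*}
\|F(f)_{\eps}-F(f_{\eps})\|_{2}
&\lesssim\|f\|_{\infty}^{3}\sup_{|h|\leq\eps}\|\delta_{h}f\|_{\infty}\|\delta_{h}f\|_{2}\\
&\lesssim\lambda^{3/2}\cdot\lambda^{s}\eps^{s-1/2}\cdot\lambda^{s}\eps^{s}
=\lambda^{2}(\lambda\eps)^{2s-1/2}.\qedhere
\end{align*}
\end{proof}

\section{The mollified energy and the proof of Theorem \ref{main}}

From now on $s$ and $u$ are as in Theorem \ref{main}. Our blow-up parameter is the continuous function
$$\lambda(t)=[u(t)]^{1/s},\qquad 0\leq t<T^{\star}.$$
We first check that it obeys the usual scaling lower bound.

\begin{proposition}\label{rate}
For $0\leq t_{0}<T^{\star}$ we have $\lambda(t_{0})\gtrsim(T^{\star}-t_{0})^{-1/2}$.
\end{proposition}

\begin{proof}
The function $w=\delta_{h}u$ solves $iw_{t}+w_{xx}=-\delta_{h}F(u)$. By Lemma \ref{sob} there is a constant $K\lesssim1$ such that
$$|\delta_{h}F(u)|\leq5\|u(t)\|_{\infty}^{4}|w|\leq sK\lambda(t)^{2}|w|.$$
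The free evolution is unitary on $L^{2}$, so Duhamel's formula and Gronwall's inequality give, for $t_{0}\leq t<T^{\star}$ and all $h$,
$$\|\delta_{h}u(t)\|_{2}\leq G(t)^{s}\,\|\delta_{h}u(t_{0})\|_{2},\qquad
G(t)=\exp\Big(K\int_{t_{0}}^{t}\lambda(\tau)^{2}\,d\tau\Big).$$
Integrating in $h$ as in \eqref{planch}, we find $\|u(t)\|_{\dot H^{s}}\leq G(t)^{s}\|u(t_{0})\|_{\dot H^{s}}$. Hence $G(t)\to\infty$ as $t\uparrow T^{\star}$. Taking the supremum in $h$ instead, we find $\lambda(t)\leq G(t)\lambda(t_{0})$, and so
$$-\frac{d}{dt}G(t)^{-2}=2K\lambda(t)^{2}G(t)^{-2}\leq2K\lambda(t_{0})^{2}.$$
Integration over $[t_{0},T^{\star})$ yields $1\leq2K\lambda(t_{0})^{2}(T^{\star}-t_{0})$.
\end{proof}

In particular $\lambda(t)\to\infty$ as $t\uparrow T^{\star}$. For each integer $n>\lambda(0)$, let $t_{n}$ be the first time at which $\lambda(t)=n$. Then
\begin{equation}\label{times}
t_{n}\uparrow T^{\star},\qquad \lambda(t)\leq n\ \text{ on }[0,t_{n}],\qquad n\gtrsim(T^{\star}-t_{n})^{-1/2}.
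\end{equation}
The next proposition is our substitute for the conservation of energy. Its proof is postponed to the end of the section.

\begin{proposition}\label{key}
There are $\eps_{n}>0$ such that the functions $v_{n}=u(t_{n})_{\eps_{n}}$ satisfy $\|v_{n}'\|_{2}\gtrsim n$ for large $n$, and
$$\limsup_{n\to\infty}\frac{E(v_{n})}{\|v_{n}'\|_{2}^{2}}\leq0.$$
\end{proposition}

To deduce the theorem we use the concentration function
$$\rho(f,R)=\max_{z\in\R}\int_{|x-z|<R}|f(x)|^{2}\,dx,\qquad f\in L^{2},\ R>0.$$
The maximum exists because the integral is continuous in $z$ and tends to zero as $|z|\to\infty$. Jensen's inequality gives $|f_{\eps}(x)|^{2}\leq\int\phi(y)|f(x-\eps y)|^{2}\,dy$, and integrating this over $|x-z|<R$ we see that
\begin{equation}\label{jensen}
\rho(f_{\eps},R)\leq\rho(f,R).
\end{equation}

\begin{lemma}\label{local}
For all $f\in H^{1}$, $R>0$ and $0<\eta<1$,
$$(1-\eta)\|f\|_{6}^{6}\leq\frac{3\rho(f,R)^{2}}{\|Q\|_{2}^{4}}\Big(\|f'\|_{2}^{2}+\frac{\|f\|_{2}^{2}}{\eta R^{2}}\Big).$$
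\end{lemma}

\begin{proof}
Let $\chi$ be the continuous function that equals $1$ for $|x|\leq(1-\eta)R$, equals $0$ for $|x|\geq R$, and is linear on the two remaining intervals. For $z\in\R$, inequality \eqref{gn} applied to $\chi(\cdot-z)f$ gives
$$\int\chi(x-z)^{6}|f|^{6}\,dx\leq\frac{3\rho(f,R)^{2}}{\|Q\|_{2}^{4}}\int\big|\chi(x-z)f'+\chi'(x-z)f\big|^{2}\,dx.$$
Now integrate in $z$. The cross term on the right vanishes because $\int\chi\chi'=0$, and we are left with
$$\|\chi\|_{6}^{6}\,\|f\|_{6}^{6}\leq\frac{3\rho(f,R)^{2}}{\|Q\|_{2}^{4}}\Big(\|\chi\|_{2}^{2}\,\|f'\|_{2}^{2}+\|\chi'\|_{2}^{2}\,\|f\|_{2}^{2}\Big).$$
Since $\|\chi\|_{6}^{6}\geq2(1-\eta)R$, $\|\chi\|_{2}^{2}\leq2R$ and $\|\chi'\|_{2}^{2}=2/(\eta R)$, the lemma follows on dividing by $2R$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $R(t)=(T^{\star}-t)^{1/2}\gamma(T^{\star}-t)$, and let $z(t)$ be a point where the maximum in $\rho(u(t),R(t))$ is attained. With $R_{n}=R(t_{n})$ and $\rho_{n}=\rho(u(t_{n}),R_{n})$, it suffices to show that $\liminf\rho_{n}\geq\|Q\|_{2}^{2}$.

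Let $v_{n}$ be given by Proposition \ref{key}. By \eqref{times},
$$R_{n}\|v_{n}'\|_{2}\gtrsim nR_{n}\gtrsim\gamma(T^{\star}-t_{n})\to\infty.$$
We have $\|v_{n}\|_{6}^{6}=3\|v_{n}'\|_{2}^{2}-6E(v_{n})$ and $\|v_{n}\|_{2}\leq\|u_{0}\|_{2}$, while $\rho(v_{n},R_{n})\leq\rho_{n}$ by \eqref{jensen}. Applying Lemma \ref{local} to $v_{n}$ and dividing by $3\|v_{n}'\|_{2}^{2}$, we obtain
$$(1-\eta)\Big(1-\frac{2E(v_{n})}{\|v_{n}'\|_{2}^{2}}\Big)\leq
\frac{\rho_{n}^{2}}{\|Q\|_{2}^{4}}\Big(1+\frac{\|u_{0}\|_{2}^{2}}{\eta R_{n}^{2}\|v_{n}'\|_{2}^{2}}\Big).$$
Letting $n\to\infty$ gives $\liminf\rho_{n}^{2}\geq(1-\eta)\|Q\|_{2}^{4}$. As $\eta\in(0,1)$ is arbitrary, the theorem follows.
\end{proof}

It remains to prove Proposition \ref{key}. For this we estimate the rate of change of the mollified energy $E(u(t)_{\eps})$.

\begin{proposition}\label{flux}
If $0\leq t\leq t_{n}$ and $0<\eps\leq1/n$, then
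$$\Big|\frac{d}{dt}E(u(t)_{\eps})\Big|\lesssim n^{4}(n\eps)^{3s-5/2}.$$
\end{proposition}

\begin{proof}
By \eqref{nls}, $u$ is $C^{1}$ in time with values in $H^{s-2}$. Hence $v(t)=u(t)_{\eps}$ is $C^{1}$ with values in $H^{2}$, and it solves
$$iv_{t}+v_{xx}+F(u)_{\eps}=0.$$
Substituting for $v_{xx}$ and using $\operatorname{Re}(i|v_{t}|^{2})=0$, we get
$$\frac{d}{dt}E(v)=-\operatorname{Re}\int\overline{v_{t}}\,\big(v_{xx}+F(v)\big)\,dx
=\operatorname{Re}\int\overline{v_{t}}\,\big(F(u)_{\eps}-F(u_{\eps})\big)\,dx.$$
By \eqref{times}, $f=u(t)$ satisfies \eqref{hyp} with $\lambda=n$. Thus \eqref{moll}, Lemma \ref{sob} and $n\eps\leq1$ give
$$\|v_{t}\|_{2}\leq\|v_{xx}\|_{2}+\|u\|_{\infty}^{4}\|u\|_{2}\lesssim n^{s}\eps^{s-2}+n^{2}\lesssim n^{2}(n\eps)^{s-2}.$$
By Lemma \ref{comm}, $\|F(u)_{\eps}-F(u_{\eps})\|_{2}\lesssim n^{2}(n\eps)^{2s-1/2}$. The Cauchy--Schwarz inequality completes the proof.
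\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{key}}]
Write $f=u(t_{n})$. Since $[f]=n^{s}$, there is $h=h_{n}>0$ with
$$\|\delta_{h}f\|_{2}\geq\tfrac12(nh)^{s}.$$
The left side is at most $2\|u_{0}\|_{2}$, so $nh\lesssim1$. We choose
$$\eps=\eps_{n}=n^{-10}h,\qquad v_{n}=f_{\eps}.$$
Then $n\eps\lesssim n^{-10}$, and in particular $\eps\leq1/n$ for large $n$.

We begin with the kinetic energy. By the triangle inequality and \eqref{moll},
$$\tfrac12(nh)^{s}\leq\|\delta_{h}v_{n}\|_{2}+2\|f-v_{n}\|_{2}\leq h\|v_{n}'\|_{2}+2n^{-10s}(nh)^{s}.$$
For large $n$ the last term is at most $\frac14(nh)^{s}$. Since $nh\lesssim1$ and $s<1$, it follows that
\begin{equation}\label{kin}
\|v_{n}'\|_{2}\geq\tfrac14n^{s}h^{s-1}=\tfrac14n\,(nh)^{s-1}\gtrsim n.
\end{equation}

We turn to the total energy. At time zero, \eqref{moll} gives
$$E((u_{0})_{\eps})\leq\tfrac12\|\partial_{x}(u_{0})_{\eps}\|_{2}^{2}\lesssim\eps^{2s-2}.$$
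Integrate Proposition \ref{flux} over $[0,t_{n}]$, with $\eps$ fixed. Since $t_{n}<T^{\star}$ and $3s>5/2$, we obtain
$$E(v_{n})\lesssim\eps^{2s-2}+n^{4}(n\eps)^{3s-5/2}\lesssim n^{20-20s}h^{2s-2}+n^{29-30s}.$$
By \eqref{kin}, $h^{2s-2}\lesssim n^{-2s}\|v_{n}'\|_{2}^{2}$ and $1\lesssim n^{-2}\|v_{n}'\|_{2}^{2}$. Therefore
$$\frac{E(v_{n})}{\|v_{n}'\|_{2}^{2}}\lesssim n^{20-22s}+n^{27-30s}.$$
Both exponents are negative when $s>10/11$, and the proposition is proved.
\end{proof}

\noindent{\bf Remark 3.} With $\eps=n^{-a}h$ in place of $n^{-10}h$, the last two exponents become $2a(1-s)-2s$ and $2-a(3s-\frac52)$. Some $a>0$ makes both negative as soon as $6s^{2}-s-4>0$. The same proof therefore gives Theorem \ref{main} for $1>s>(1+\sqrt{97})/12=0.904\ldots$

\begin{thebibliography}{99}

\bibitem{caz} T. Cazenave, {\it Semilinear Schr\"odinger equations,} Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

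\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, {\it Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation,} Math. Res. Lett. 9 (2002), 659--682.

\bibitem{crsw} J. Colliander, S. Raynor, C. Sulem, J. D. Wright, {\it Ground state mass concentration in the $L^{2}$-critical nonlinear Schr\"odinger equation below $H^{1}$,} Math. Res. Lett. 12 (2005), 357--375.

\bibitem{cet} P. Constantin, W. E, E. S. Titi, {\it Onsager's conjecture on the energy conservation for solutions of Euler's equation,} Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{do} B. Dodson, {\it Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state,} Adv. Math. 285 (2015), 1589--1618.

\bibitem{fgsw} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda, E. Wiedemann, {\it Regularity and energy conservation for the compressible Euler equations,} Arch. Ration. Mech. Anal. 223 (2017), 1375--1395.

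\bibitem{gms} P. Gwiazda, M. Mich\'alek, A. \'Swierczewska-Gwiazda, {\it A note on weak solutions of conservation laws and energy/entropy conservation,} Arch. Ration. Mech. Anal. 229 (2018), 1223--1238.

\bibitem{hk1} T. Hmidi, S. Keraani, {\it Blowup theory for the critical nonlinear Schr\"odinger equations revisited,} Int. Math. Res. Not. (2005), no. 46, 2815--2828.

\bibitem{hk2} T. Hmidi, S. Keraani, {\it Remarks on the blowup for the $L^{2}$-critical nonlinear Schr\"odinger equations,} SIAM J. Math. Anal. 38 (2006), 1035--1047.

\bibitem{ke} S. Keraani, {\it On the blow up phenomenon of the critical nonlinear Schr\"odinger equation,} J. Funct. Anal. 235 (2006), 171--192.

\bibitem{kv} S. Keraani, A. Vargas, {\it A smoothing property for the $L^{2}$-critical NLS equations and an application to blowup theory,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 745--762.

\bibitem{ktv} R. Killip, T. Tao, M. Visan, {\it The cubic nonlinear Schr\"odinger equation in two dimensions with radial data,} J. Eur. Math. Soc. 11 (2009), 1203--1258.

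\bibitem{kk} B. Kwak, S. Kwon, {\it A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation,} preprint (2026), arXiv:2602.21968.

\bibitem{li} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, I and II,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{mt} F. Merle, Y. Tsutsumi, {\it $L^{2}$ concentration of blow-up solutions for the nonlinear Schr\"odinger equation with critical power nonlinearity,} J. Differential Equations 84 (1990), 205--214.

\bibitem{na} H. Nawa, {\it ``Mass concentration'' phenomenon for the nonlinear Schr\"odinger equation with the critical power nonlinearity,} Funkcial. Ekvac. 35 (1992), 1--18.

\bibitem{tz} N. Tzirakis, {\it Mass concentration phenomenon for the quintic nonlinear Schr\"odinger equation in one dimension,} SIAM J. Math. Anal. 37 (2006), 1923--1946. Statements are numbered as in arXiv:math/0603692.

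\bibitem{vz} M. Visan, X. Zhang, {\it On the blowup for the $L^{2}$-critical focusing nonlinear Schr\"odinger equation in higher dimensions below the energy class,} SIAM J. Math. Anal. 39 (2007), 34--56.

\bibitem{we} M. I. Weinstein, {\it Nonlinear Schr\"odinger equations and sharp interpolation estimates,} Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
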